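\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,hyperref}
\setenumerate[0]{label=(\roman*)}

\DeclareMathOperator{\Ho}{\mathsf H}
\DeclareMathOperator{\HH}{\mathsf{HH}}
\DeclareMathOperator{\HT}{\mathsf{HT}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Pic}{\mathsf{Pic}}
\DeclareMathOperator{\gon}{\mathsf{gon}}
\DeclareMathOperator{\pr}{\mathsf{pr}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\Res}{\mathsf{Res}}
\newcommand{\Hv}{\mathsf H_{\mathsf{vir}}}
\newcommand{\reg}{\mathcal O}
\newcommand{\sym}{\mathfrak S}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IG}{\mathbb G}
\newcommand{\IF}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
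\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sF}{\mathsf F}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\bE}{\overline{\mathcal E}}
\newcommand{\bR}{\overline{\mathcal R}}
\newcommand{\bB}{\overline{\mathsf B}}
\newcommand{\bP}{\overline{\mathsf P}}
\newcommand{\bZ}{\overline{\mathsf Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Hochschild Cohomology of Symmetric Powers of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Hochschild cohomology, with its Hochschild--Kostant--Rosenberg bigrading, of the symmetric powers $C^{(n)}$ of a general curve of genus $g\ge 2$ for all $n\le g$. For every curve and every $n$, we compute the cohomology of $\wedge^pT_{C^{(n)}}$ for all $p$ below the gonality. The case $p=1$ settles a problem pointed out by Biswas, Gangopadhyay, and Sebastian. For every curve and $n\le g-2$, we describe the Hochschild cohomology by an explicit quadratic algebra and the schemes of pencils on the curve. If $n$ exceeds the gonality, the first class outside of the quadratic algebra appears in degree twice the gonality.
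\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\ge 2$ over $\IC$, and let $C^{(n)}=C^n/\sym_n$ be its $n$-th symmetric power. The cohomology of the sheaves of differential forms on $C^{(n)}$ has been known since the work of Macdonald \cite{Mac}. It is the invariant part of the corresponding cohomology of $C^n$, so the Hodge numbers depend only on $g$ and $n$. Much less is known about the dual sheaves $\wedge^pT_{C^{(n)}}$ of polyvector fields. Their cohomology groups form the bigraded algebra
\[
\HT(C^{(n)}):=\bigoplus_{p,q}\Ho^q\bigl(C^{(n)},\wedge^pT_{C^{(n)}}\bigr)\,.
\]
By a theorem of Kontsevich (see \cite{CVdB}), there is an isomorphism of graded algebras
\begin{equation}\label{eq:HKR}
\HH^*(C^{(n)})\cong \HT(C^{(n)})
\end{equation}
with the Hochschild cohomology, where the right-hand side is graded by $p+q$. In particular, this algebra is an invariant of the derived category of $C^{(n)}$. From the categorical point of view, the basic range is $n\le g-1$. In this range, the derived category is semi-orthogonally indecomposable \cite{Lin}. For larger $n$, it decomposes into copies of the derived category of the Jacobian and at most one symmetric power from the basic range \cite{Toda}.

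\begin{problem}\label{prob:main}
Determine the groups $\Ho^q(C^{(n)},\wedge^pT_{C^{(n)}})$.
\end{problem}

The difficulty is that polyvector fields on $C^{(n)}$ acquire poles along the diagonals when they are lifted to $C^n$. Earlier work concentrates on $p=1$. Kempf \cite{Kempf} proved $\Ho^1(T_{C^{(n)}})\cong\Ho^1(T_C)$ for non-hyperelliptic curves, and Fantechi \cite{Fan} extended this to all curves of genus at least $3$. Lazarsfeld \cite{Laz} described $\Ho^q(T_{C^{(n)}})$ for some values of $q$, in connection with syzygies of canonical curves. These groups are also direct summands of extension groups of tautological bundles, for which Krug \cite{Krug} constructed a spectral sequence. Biswas, Gangopadhyay, and Sebastian \cite{BGS1} computed the cohomology of the tangent bundle of the punctual Quot schemes of vector bundles of rank at least $2$. In \cite[Sect.\ 1]{BGS2}, they point out that no complete description is known in rank $1$, that is, for $C^{(n)}$.

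For Hilbert schemes of points on surfaces, the Hochschild cohomology was computed by Belmans, Fu, and Krug \cite{BFK} by means of the derived McKay correspondence. Their results also cover the stack $[C^n/\sym_n]$. However, for $n\ge2$, this stack has a larger derived category than the variety $C^{(n)}$.

\subsection*{Summary of results}
We solve Problem \ref{prob:main} for the tangent bundle on every curve, and for all $p$ and $q$ if $C$ is general and $n\le g$. The answer is governed by the scheme $G^1_p=G^1_p(C)$ of pencils of degree $p$. This scheme is empty if and only if $p$ is smaller than the gonality $\gon(C)$, and its expected dimension is $2p-g-2$.

To state our formula, we define for $0\le i\le p$ the integers
\[
a_{p,i}:=\binom{g-1}{p-i}\cdot[z^i]\,\frac{(1+2z)^g}{(1+z)^{p+1}}\,,
\]
where $[z^i]$ denotes the coefficient of $z^i$. We set
\[
N(p,q):=\sum_{i\le g-p}a_{p,i}\binom{g-p-i}{q-p}\quad,\quad
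E(p,n):=\sum_{i>g-p}a_{p,i}\binom{n-g+i}{n-p}\,.
\]
We also need a correction term, which is zero for $n\le g-2$:
\[
\varepsilon(p,q,n):=\begin{cases}
\binom{g-1}{2p-g-1}&\text{if $n=g-1$ and $p=q<n$,}\\[2pt]
\binom{g}{p+q-g-1}&\text{if $n=g-1$ and $p<q<n$,}\\[2pt]
\binom{g-1}{p-3}&\text{if $n=g-1$ and $p<q=n$,}\\[2pt]
\binom{g-1}{p-1}&\text{if $n\ge g$ and $q\in\{g-1,g\}$,}\\[2pt]
0&\text{otherwise.}
\end{cases}
\]

\begin{theorem}[Section \ref{sect:formula}]\label{thm:formula}
Let $0\le p\le n$, and assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $p<\gon(C)$,
\item $\dim G^1_p=2p-g-2$ and $n+p\le 2g-1$.
\end{enumerate}
Then $\Ho^q(\wedge^pT_{C^{(n)}})=0$ for $q<p$. For $p\le q\le n$, we have
\begin{equation}\label{eq:formula}
h^q\bigl(\wedge^pT_{C^{(n)}}\bigr)=N(p,q)+\delta_{pq}\,E(p,n)+\varepsilon(p,q,n)\,.
\end{equation}
Furthermore, for every curve, the only non-vanishing cohomology of $\wedge^gT_{C^{(g)}}$ is given by $h^{g-1}=g$ and $h^g=1$.
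\end{theorem}

Since $\gon(C)\ge2$, condition (a) always holds for $p=1$. We have $a_{1,0}=g-1$ and $a_{1,1}=2g-2$, which gives the following answer to the problem from \cite{BGS2}.

\begin{cor}\label{cor:tangent}
For every curve of genus $g\ge2$, we have $\Ho^0(T_{C^{(n)}})=0$ and, for $1\le q\le n$,
\[
h^q\bigl(T_{C^{(n)}}\bigr)=(3g-1-2q)\binom{g-1}{q-1}+
\begin{cases}1&\text{if $n\ge g$ and $q\in\{g-1,g\}$,}\\0&\text{otherwise.}\end{cases}
\]
\end{cor}

On a general curve, every $G^1_p$ is empty or of the expected dimension, by the Brill--Noether theorem \cite[Ch.\ V]{ACGH}. Hence, we also get

\begin{cor}\label{cor:general}
For a general curve and $n\le g$, Theorem \ref{thm:formula} gives all the numbers $h^q(\wedge^pT_{C^{(n)}})$, and thus the dimensions of all the groups $\HH^i(C^{(n)})$.
\end{cor}

Next, we consider arbitrary curves and the cup product. Let
\[
\sF:=S^\bullet\Ho^1(T_C)\otimes\wedge^\bullet\Ho^1(\reg_C)\quad,\quad \sF^{p,q}:=S^p\Ho^1(T_C)\otimes\wedge^{q-p}\Ho^1(\reg_C)\,.
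\]
Sending a generator $\xi$ to the descent of the invariant class $\sum_i\pr_i^*\xi$ on $C^n$ defines an algebra homomorphism $\Phi_n\colon\sF\to\HT(C^{(n)})$. We define $\sA$ as the quotient of $\sF$ by the ideal generated by the images of the two maps
\begin{equation}\label{eq:relations}
\Ho^1(T_C^{\otimes3})\to S^2\Ho^1(T_C)\quad,\quad \Ho^1(T_C^{\otimes2})\to\Ho^1(T_C)\otimes\Ho^1(\reg_C)
\end{equation}
which are Serre dual to the multiplication maps $S^2\Ho^0(\omega_C^2)\to\Ho^0(\omega_C^4)$ and $\Ho^0(\omega_C^2)\otimes\Ho^0(\omega_C)\to\Ho^0(\omega_C^3)$.

Let $\cV$ be the tautological rank two bundle on $G^1_p$, and set $\cS_\ell:=S^{2\ell}\cV\otimes(\det\cV)^{-\ell}$. We write $\Hv^*(G^1_p,\cS_\ell)$ for the cohomology in which the structure sheaf of $G^1_p$ is replaced by the Koszul complex of its standard equations; see Section \ref{subsect:pencils}. This is the ordinary cohomology if $G^1_p$ has the expected dimension.

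\begin{theorem}[Section \ref{subsect:stab}]\label{thm:structure}
For every curve and $0\le p\le q\le n\le g-2$, the map $\Phi_n$ induces a short exact sequence
\[
0\to\sA^{p,q}\to\Ho^q\bigl(\wedge^pT_{C^{(n)}}\bigr)\to\bigoplus_{\ell=g-n-1}^{g-q-2}\Hv^{p+q-g-2}\bigl(G^1_p,\cS_\ell\bigr)\to0\,.
\]
\end{theorem}

The remaining groups, those with $q<p$, vanish in this range; see Corollary \ref{cor:KAN}. The last term of the sequence is zero if there are no pencils of degree $p$. We prove a converse, which gives the following analogue of the theorem of Ein and Lazarsfeld \cite{EL} that syzygies detect the gonality.

\begin{theorem}[Section \ref{subsect:gon}]\label{thm:gon}
Let $C$ be any curve and $1\le n\le g-2$. The subalgebra of $\HH^*(C^{(n)})$ generated by $\HH^1$ and $\HH^2$ is isomorphic to $\sA/\bigoplus_{q>n}\sA^{\bullet,q}$.
\begin{enumerate}
\item If $n\le\gon(C)$, this subalgebra is all of $\HH^*(C^{(n)})$.
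\item If $n>\gon(C)$, the lowest degree in which it differs from $\HH^*(C^{(n)})$ is $2\gon(C)$.
\end{enumerate}
\end{theorem}

Finally, the same bundles $\cS_\ell$ control the behaviour for large $n$.

\begin{theorem}[Section \ref{subsect:stab}]\label{thm:large}
Let $C$ be any curve, $p\ge0$, and $n_0:=\max\{2g-1-p,\,g,\,p-1\}$. For all $n\ge n_0$ and all $q$, we have
\[
\Ho^q\bigl(\wedge^pT_{C^{(n)}}\bigr)\cong\Ho^q\bigl(\wedge^pT_{C^{(n_0)}}\bigr)\oplus\bigoplus_{\ell=n_0-g+1}^{n-g}\Hv^{p+q-g-1}\bigl(G^1_p,\cS_\ell\bigr)\,.
\]
\end{theorem}

The first summand is zero for $p>g$. For $p\le g$ and a general curve, it is computed by Theorem \ref{thm:formula}. We do not evaluate the other summands in general. So, for $p\ge\gon(C)$ and $n>n_0$, we obtain a reduction to $G^1_p$, but not a closed formula.

\subsection*{Strategy of the Proofs}
We fix $p$ and let $n$ vary. The bundle $\wedge^pT_{C^{(n)}}$ is the push-forward of a line bundle on the variety $C^{(p)}\times C^{(n-p)}$ of flags of divisors. Projecting to the first factor translates the problem into one about the symmetric powers of a two-term complex $\cR$ on $C^{(p)}$. For $p=1$, this is a reduction to the curve, in the spirit of \cite{Kempf,Laz}. Products of symmetric powers are also a standard tool in the study of syzygies of curves; see e.g.\ \cite{EL,ENP}.

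The main step is to pass to a projective bundle over $C^{(p)}$. A Koszul complex on this bundle gives an exact triangle which compares the symmetric powers of $\cR$ with their duals. The third term of this triangle comes from $G^1_p$. This is an instance of the geometric technique of Kempf, Lascoux, and Weyman \cite{Wey}, and the graded pieces of the triangle are complexes of Eagon--Northcott type. The cohomology of the symmetric powers is bounded from above for dimension reasons, while we can bound the cohomology of their duals from below. On the graded pieces, the two bounds meet, apart from two pieces which are responsible for $\varepsilon$. After that, a Riemann--Roch computation suffices.

\subsection*{Structure of the Paper}
Section \ref{sect:basics} collects what we need about symmetric powers and pencils. In Section \ref{sect:flags}, we reduce to $C^{(p)}$ and identify the top cohomology with a graded piece of $\sA$. The exact triangle is constructed in Section \ref{sect:triangle}. We prove Theorem \ref{thm:formula} in Section \ref{sect:formula}, and the other three theorems in Section \ref{sect:arbitrary}. Section \ref{sect:further} contains examples.

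\subsection*{Notation and conventions}
Curves are smooth, projective, connected, and of genus $g\ge2$ over $\IC$. Projective bundles parametrise lines. Symmetric and wedge powers of complexes and graded vector spaces are formed with the Koszul sign rule, and powers with negative exponent are zero. For $a\ge0$, we set $\binom ab=0$ unless $0\le b\le a$. We say that a complex \emph{lives in} a range of degrees if its cohomology vanishes outside of this range. Pull-backs of vector bundles along projections are often omitted from the notation.

\section{Basics on symmetric powers and pencils}\label{sect:basics}

\subsection{Symmetric powers}
Let $\pi_n\colon C^n\to C^{(n)}$ be the quotient morphism. Since the stabilisers are generated by reflections, pull-back of forms gives an isomorphism
\begin{equation}\label{eq:forms}
\Omega^p_{C^{(n)}}\cong(\pi_{n*}\Omega^p_{C^n})^{\sym_n}\,;
\end{equation}
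see \cite{Sol}. For $y\in C$, let $X_y\subset C^{(n)}$ be the divisor $y+C^{(n-1)}$. We extend this notation linearly to divisors $D$ on $C$. Then $\pi_n^*\reg(X_D)\cong\reg_C(D)^{\boxtimes n}$. In particular, $X_y$ is ample. The K\"unneth formula and \eqref{eq:forms} give
\begin{equation}\label{eq:kuenneth}
\Ho^*(\reg_{C^{(n)}})\cong S^n\Ho^*(\reg_C)\quad,\quad \Ho^*\bigl(\omega_{C^{(n)}}(X_D)\bigr)\cong\wedge^n\Ho^*\bigl(\omega_C(D)\bigr)\,.
\end{equation}
In particular, $h^i(\reg_{C^{(n)}})=\binom gi$ for $i\le n$.

\subsection{The complex of sections}\label{subsect:R}
We fix $p\ge0$, and set
\[
Y:=C^{(p)}\quad,\quad c:=g-p\,.
\]
Let $\Xi\subset C\times Y$ be the universal divisor. We also fix a point $y_0\in C$ and an integer $r>2g$, and define vector bundles on $Y$ by
\[
\cE:=\pr_{2*}\reg(\Xi+ry_0)\quad,\quad \cF:=\pr_{2*}\bigl(\reg(\Xi+ry_0)/\reg(\Xi)\bigr)\,.
\]
The complex $\cR:=[\cE\xrightarrow{\varphi}\cF]$, placed in degrees $0$ and $1$, represents $R\pr_{2*}\reg(\Xi)$. The constant function $1$ gives a nowhere vanishing section $s$ of $\cE$ with $\varphi(s)=0$. We set
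\[
\bE:=\cE/\reg_Ys\quad,\quad \bR:=[\bE\to\cF]\,.
\]
The rank of $\cF$ is $r$, and the rank of $\bE$ is $e:=r-c\ge 3$. The degree $b$ term of the complex $S^m\cR$ is $S^{m-b}\cE\otimes\wedge^b\cF$, and there are short exact sequences of complexes
\begin{equation}\label{eq:ses}
0\to S^{m-1}\cR\xrightarrow{\,s\,}S^m\cR\to S^m\bR\to0\,.
\end{equation}
We write $\kappa\colon R\Gamma(\reg_C)\otimes\reg_Y\to\cR$ for the morphism induced by $\reg\to\reg(\Xi)$.

\begin{lemma}\label{lem:R}
\begin{enumerate}
\item There is an exact triangle $\bR\to T_Y\to\Ho^1(\reg_C)\otimes\reg_Y$. In particular, $[\cF]-[\bE]=g-[T_Y]$ in the Grothendieck group, and $\omega_Y\cong\det\cF\otimes\det\cE^{-1}$.
\item Let $D$ be an effective divisor of degree $g-1-p$, and let $u_D\colon Y\to\Pic^{g-1}(C)$ be given by $D'\mapsto\reg(D'+D)$. Then $\omega_Y\cong u_D^*\reg(\Theta)\otimes\reg(X_D)$, where $\Theta$ is the theta divisor.
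\end{enumerate}
\end{lemma}

\begin{proof}
The cone of $\kappa$ is $\pr_{2*}\reg_\Xi(\Xi)\cong T_Y$; see \cite[Ch.\ IV, \S2]{ACGH}. The composition $\reg_Y\to R\Gamma(\reg_C)\otimes\reg_Y\to\cR$ is $s$. Hence, (i) follows from the octahedral axiom.

The line bundle $u_D^*\reg(-\Theta)$ is the determinant of $R\pr_{2*}\reg(\Xi+D)$. Adding the points of $D$ one at a time shows that this determinant is $\det\cR\otimes\reg(X_D)\cong\omega_Y^{-1}(X_D)$.
\end{proof}

\begin{cor}\label{cor:KAN}
For every curve and $n\le g-1$, we have $\Ho^q(\wedge^pT_{C^{(n)}})=0$ for $q<p$.
\end{cor}

\begin{proof}
As $\wedge^pT\cong\Omega^{n-p}\otimes\omega^{-1}$, the assertion is Kodaira--Akizuki--Nakano vanishing for $\omega=\omega_{C^{(n)}}$. We apply Lemma \ref{lem:R}(ii) with $n$ in place of $p$. For $n\le g-2$, it shows that $\omega$ is ample. For $n=g-1$, it shows that $\omega$ is the pull-back of an ample line bundle along the Abel--Jacobi map. This map is semismall, since $\dim W^i_{g-1}\le g-1-2i$ by the theorems of Clifford and Martens \cite[Ch.\ IV, \S5]{ACGH}. The Kodaira--Akizuki--Nakano theorem holds for pull-backs of ample line bundles along semismall maps; see \cite[Thm.\ 2.4]{EV} and \cite[Sect.\ 2.1]{dCM}.
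\end{proof}

\subsection{The scheme of pencils}\label{subsect:pencils}
We recall the construction in \cite[Ch.\ IV, \S3]{ACGH}. Let $J:=\Pic^p(C)$, and let $\cP$ be the Poincar\'e bundle on $C\times J$ which is trivial on $\{y_0\}\times J$. Replacing $\reg(\Xi)$ by $\cP$ in the definition of $\cR$ gives a complex $[\cE_J\to\cF_J]$ on $J$.

Let $\cV_1$ be the tautological line bundle on $\IP(\cE_J)$. Then $Y\subset\IP(\cE_J)$ is the zero scheme of the induced section of $\cV_1^\vee\otimes\cF_J$. This section is regular, as $Y$ has codimension $r$. We have $\reg(\Xi)\cong\cP\otimes\cV_1^\vee$. Thus, on $Y$,
\begin{equation}\label{eq:EJ}
\cE\cong\cE_J\otimes\cV_1^\vee\quad,\quad\cF\cong\cF_J\otimes\cV_1^\vee\,,
\end{equation}
and $s$ corresponds to the inclusion $\cV_1\subset\cE_J$.

Let $\IG$ be the Grassmann bundle of planes in $\cE_J$, with tautological bundle $\cV$. Then $G^1_p\subset\IG$ is the zero scheme of the induced section of $\cV^\vee\otimes\cF_J$. Let $\cK_\IG$ be the Koszul complex of this section, placed in non-positive degrees. We define
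\[
\Hv^i(G^1_p,\cS_\ell):=\Ho^i\bigl(\IG,\cK_\IG\otimes\cS_\ell\bigr)\quad\text{where}\quad\cS_\ell=S^{2\ell}\cV\otimes(\det\cV)^{-\ell}\,.
\]
If $\dim G^1_p=2p-g-2$, the section is regular, and $\cK_\IG$ resolves $\reg_{G^1_p}$. In general, the cohomology sheaves of $\cK_\IG$ are supported on $G^1_p$. Hence, all of these groups vanish if $G^1_p$ is empty, and
\begin{equation}\label{eq:virvanish}
\Hv^i(G^1_p,\cS_\ell)=0\quad\text{for $i>\dim G^1_p$.}
\end{equation}

\section{Polyvector fields and flags of divisors}\label{sect:flags}

From now on, given $n\ge p$, we always write $m:=n-p$. We define
\[
\sP_n:=R\Gamma\bigl(Y,\omega_Y^{-1}\otimes S^m\cR\bigr)\quad,\quad\bP_n:=R\Gamma\bigl(Y,\omega_Y^{-1}\otimes S^m\bR\bigr)\,,
\]
and $\sP_{p-1}:=0$. Both $\sP_n$ and $\bP_n$ live in degrees at most $n$. By \eqref{eq:ses}, there is an exact triangle
\begin{equation}\label{eq:Ptriangle}
\sP_{n-1}\xrightarrow{\,s\,}\sP_n\to\bP_n\,.
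\end{equation}
Let $\Gamma:=\sym_p\times\sym_m$, so that $Y\times C^{(m)}=C^n/\Gamma$. Let $\cD\subset Y\times C^{(m)}$ be the reduced divisor of pairs of divisors with a common point. Its pull-back to $C^n$ is the sum $\sum_{i\le p<j}\Delta_{ij}$ of pairwise diagonals. Comparing the ramification divisors of $\pi_n$ and $\pi_p\times\pi_m$ shows that $\cD$ is the ramification divisor of the addition map $\sigma\colon Y\times C^{(m)}\to C^{(n)}$.

\begin{prop}\label{prop:reduction}
We have
\[
\wedge^pT_{C^{(n)}}\cong\sigma_*\bigl((\omega_Y^{-1}\boxtimes\reg)(\cD)\bigr)\quad,\quad R\pr_{1*}\reg(\cD)\cong S^m\cR\,.
\]
In particular, $R\Gamma(\wedge^pT_{C^{(n)}})\cong\sP_n$.
\end{prop}

\begin{proof}
A rational $p$-vector field $\xi$ on $C^{(n)}$ is the same as an invariant rational section of $\wedge^pT_{C^n}=\bigoplus_{|I|=p}\pr_I^*\omega_{C^p}^{-1}$. Such a section is determined by its component for $I=\{1,\dots,p\}$, which can be any $\Gamma$-invariant rational section. Thus, $\xi$ corresponds to a rational section $\xi'$ of $\omega_Y^{-1}\boxtimes\reg$ on $Y\times C^{(m)}$. In the same way, a rational $p$-form $\eta$ corresponds to a rational section $\eta'$ of $\omega_Y\boxtimes\reg$. Summing over the subsets $I$ gives $\langle\xi,\eta\rangle=\tr_\sigma\langle\xi',\eta'\rangle$.

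By \eqref{eq:forms}, applied to $C^{(n)}$ and to $Y$, the map $\eta\mapsto\eta'$ identifies $\Omega^p_{C^{(n)}}$ with $\sigma_*(\omega_Y\boxtimes\reg)$. The dual of this sheaf with respect to the trace pairing is $\sigma_*((\omega_Y^{-1}\boxtimes\reg)(\cD))$, because $\cD$ is the ramification divisor. So $\xi\mapsto\xi'$ gives the first isomorphism.

The pull-back of $\cD$ to $Y\times C^m$ is the sum of the $m$ pull-backs of $\Xi$. By the K\"unneth formula over $Y$, the push-forward of the associated line bundle is $\cR^{\otimes m}$. Taking $\sym_m$-invariants gives the second isomorphism.
\end{proof}

By the naturality of the K\"unneth isomorphism, the inclusion $\reg\to\reg(\cD)$ induces the morphism $S^m\kappa$ on the push-forwards.

\begin{prop}\label{prop:top}
Let $C$ be any curve and $p\le q\le n$.
\begin{enumerate}
\item Up to a non-zero scalar, $\Phi_n\colon\sF^{p,q}\to\Ho^q(\sP_n)$ equals $s^{n-q}\circ\Phi_q$.
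\item The map $\Phi_n$ induces an isomorphism $\sA^{p,n}\cong\Ho^n(\sP_n)$.
\end{enumerate}
\end{prop}

\begin{proof}
On $C^n$, set $L:=\omega_{C^p}^{-1}\boxtimes\reg_{C^m}$ and $\Delta:=\sum_{i\le p,\ i<j}\Delta_{ij}$. Then $L(\Delta)$ is the pull-back of $(\omega_Y^{-1}\boxtimes\reg)(\cD)$. Regular invariant polyvector fields on $C^n$ descend to $C^{(n)}$, compatibly with wedge products. Under $\xi\mapsto\xi'$, this descent is the $\Gamma$-invariant part of the inclusion $L\subset L(\Delta)$. Hence, $\Phi_n$ factors as
\begin{equation}\label{eq:Phi}
\sF^{p,q}\to\Ho^q(L)^\Gamma\to\Ho^q(L(\Delta))^\Gamma=\Ho^q(\sP_n)\,.
\end{equation}
Since $\Ho^0(T_C)=0$, the middle term is the tensor product of $S^p\Ho^1(T_C)$ and the degree $q-p$ part of $S^m\Ho^*(\reg_C)$. The product of any two classes in $\Ho^1(T_C)\oplus\Ho^1(\reg_C)$ vanishes on $C$. Therefore, up to a non-zero scalar depending only on $p,q,n$, the first map in \eqref{eq:Phi} is
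\[
\xi_1\cdots\xi_p\otimes w_1\wedge\dots\wedge w_{q-p}\mapsto\xi_1\cdots\xi_p\otimes1^{n-q}\,w_1\cdots w_{q-p}\,.
\]
In particular, it is an isomorphism. The second map is the composition of $\Phi_p\otimes\mathsf{id}$, up to a non-zero scalar, with the map $\Ho^p(\omega_Y^{-1})\otimes S^m\Ho^*(\reg_C)\to\Ho^*(\sP_n)$ induced by $S^m\kappa$. As $\kappa(1)=s$, this proves (i).

The map $\Ho^n(L)\to\Ho^n(L(\Delta))$ is surjective, since $\dim\Delta<n$. By Serre duality, its kernel is the annihilator of the subspace of
\[
\Ho^0(L^{-1}\otimes\omega_{C^n})=\Ho^0(\omega_C^2)^{\otimes p}\otimes\Ho^0(\omega_C)^{\otimes m}
\]
of sections vanishing along the reduced divisor $\Delta$. Restriction to $\Delta_{ij}$ is the multiplication of the $i$-th and the $j$-th tensor factor. So the kernel is the sum of the images of the duals of these multiplication maps, for $i\le p$ and $i<j$. Passing to $\Gamma$-coinvariants, which agree with invariants, this sum becomes the part of bidegree $(p,n)$ of the ideal generated by \eqref{eq:relations}. This proves (ii).
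\end{proof}

The last step is a global version of the description of dual spaces of quadratic algebras by functions vanishing on diagonals, due to Feigin and Stoyanovsky \cite{FS}.

\section{An exact triangle}\label{sect:triangle}

\subsection{The dual complexes}
For $k\in\mathbb Z$, we define
\[
\sB_k:=R\Gamma\bigl(Y,(S^k\cR)^\vee\bigr)[-c]\quad,\quad\bB_k:=R\Gamma\bigl(Y,(S^k\bR)^\vee\bigr)[-c]\,.
\]
These are zero for $k<0$. For $n\ge p-1$, we set
\[
\sM_n:=R\Gamma\Bigl(Y,\bigl(S^c\cR/s^{m+1}S^{g-n-1}\cR\bigr)^\vee\Bigr)[-c]\,.
\]
Thus, $\sM_{p-1}=0$, and $\sM_n=\sB_c$ for $n\ge g$. The sequences \eqref{eq:ses} give exact triangles
\begin{equation}\label{eq:Btriangles}
\bB_k\to\sB_k\to\sB_{k-1}\quad,\quad\sM_{n-1}\to\sM_n\to\bB_{g-n}\quad,\quad\sM_n\to\sB_c\to\sB_{g-n-1}\,.
\end{equation}

\begin{lemma}\label{lem:lower}
For $k\ge1$, the complex $\sB_k$ lives in degrees at least $g-k$. For $k\ge2$, the same holds for $\bB_k$.
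\end{lemma}

\begin{proof}
By Serre duality on $Y$ and Proposition \ref{prop:reduction}, the dual of $\Ho^q(\sB_k)$ is
\[
\Ho^{g-q}\bigl(Y,\omega_Y\otimes S^k\cR\bigr)\cong\Ho^{g-q}\bigl(Y\times C^{(k)},(\omega_Y\boxtimes\reg)(\cD)\bigr)\,.
\]
We now project to the second factor. On the fibre over $D\in C^{(k)}$, the line bundle restricts to $\omega_Y(X_D)$. Since $k\ge1$, we have $\Ho^1(\omega_C(D))=0$. So $\omega_Y(X_D)$ has no higher cohomology by \eqref{eq:kuenneth}. Hence, the above group vanishes for $g-q>\dim C^{(k)}=k$. The assertion for $\bB_k$ follows from the first triangle in \eqref{eq:Btriangles}.
\end{proof}

\subsection{A Koszul complex}
Let $\varrho\colon\IP:=\IP(\bE)\to Y$ be the projective bundle, and let $\cU\subset\varrho^*\cE$ be the preimage of $\reg(-1)\subset\varrho^*\bE$. There is an exact sequence
\begin{equation}\label{eq:U}
0\to\reg\xrightarrow{\,s\,}\cU\to\reg(-1)\to0
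\end{equation}
which splits locally over $Y$. The map $\varphi$ induces a section of $\cF(1)$. Let $\cK$ be its Koszul complex, with $\cK^{-a}=\wedge^a\cF^\vee(-a)$.

In this subsection, $\varrho_*$ and $R^{e-1}\varrho_*$ are applied to complexes term by term, while $R\varrho_*$ is the derived push-forward. We will consider bounded complexes $\cL$ whose terms are, locally over $Y$, direct sums of line bundles $\reg(i)$. Their terms have direct images only in the degrees $0$ and $e-1$. Truncating the push-forwards of the Godement resolutions of the terms gives an exact triangle
\begin{equation}\label{eq:termwise}
\varrho_*\cL\to R\varrho_*\cL\to(R^{e-1}\varrho_*\cL)[1-e]\,,
\end{equation}
which is functorial for morphisms of complexes.

\begin{lemma}\label{lem:push}
For $m\ge0$ and $t\in\mathbb Z$, there is an isomorphism of complexes
\[
\varrho_*\bigl(\cK\otimes S^m\cU^\vee(t)\bigr)\cong\bigl(S^{m+t}\cR/s^{m+1}S^{t-1}\cR\bigr)^\vee\,.
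\]
Under these isomorphisms, contraction with $s$ on the left is dual to multiplication by $s$.
\end{lemma}

\begin{proof}
A vector $v$ in a fibre of $\cE$ which is not a multiple of $s$ determines a point of $\IP$. At this point, $v$ lies in $\cU$, and its image $\bar v$ is a basis of $\reg(-1)$. So a section of $S^m\cU^\vee(t)$ can be evaluated at $(v,\bar v)$, which gives a homogeneous function of $v$ of degree $m+t$.

Locally on $Y$, choose linear coordinates $z,x_1,\dots,x_e$ on $\cE$ with $z(s)=1$ and $x_i(s)=0$. Then $S^m\cU^\vee(t)=\bigoplus_{i=0}^mz^i\reg(m+t-i)$. Hence, evaluation identifies $\varrho_*(S^m\cU^\vee(t))$ with the polynomials in $S^{m+t}\cE^\vee$ of degree at most $m$ in $z$. We pair $S^\bullet\cE$ with $S^\bullet\cE^\vee$ by differentiation. Then $s$ acts as $\partial/\partial z$, and these polynomials form the annihilator of $s^{m+1}S^{t-1}\cE$.

Replacing $t$ by $t-a$ gives the asserted isomorphism in degree $-a$. Under evaluation, the differential of $\cK$ becomes the Koszul differential for the linear forms $\varphi^\vee\colon\cF^\vee\to\cE^\vee$, which is dual to the differential of $S^\bullet\cR$. Contraction with $s$ becomes $\partial/\partial z$, which is dual to multiplication by $s$.
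\end{proof}

We set $\cL_m:=\cK\otimes S^m\cU(c)$. By \eqref{eq:U}, there is a short exact sequence
\begin{equation}\label{eq:Lses}
0\to\cL_{m-1}\xrightarrow{\,s\,}\cL_m\to\cK(g-n)\to0\,,
\end{equation}
which splits in every degree locally over $Y$. We define
\[
\sZ_n:=R\Gamma(\IP,\cL_m)[-c-1]\quad,\quad\bZ_n:=R\Gamma\bigl(\IP,\cK(g-n)\bigr)[-c-1]\,.
\]
So there is an exact triangle $\sZ_{n-1}\to\sZ_n\to\bZ_n$, where $\sZ_{p-1}=0$.

\begin{prop}\label{prop:triangle}
For every curve and all $n\ge p$, there are exact triangles
\[
\sZ_n\to\sP_n\to\sM_n\quad,\quad\bZ_n\to\bP_n\to\bB_{g-n}
\]
such that the compositions $\sZ_n\to\sP_n\to\bP_n$ and $\sZ_n\to\bZ_n\to\bP_n$ agree.
\end{prop}

\begin{proof}
We compute the outer terms of \eqref{eq:termwise} for $\cL_m$ by two applications of Lemma \ref{lem:push}. As $\cU$ has rank two, we have $\cU\cong\cU^\vee(-1)$. Hence, $\cL_m\cong\cK\otimes S^m\cU^\vee(c-m)$. The case $t=c-m=g-n$ of the lemma gives
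\[
\varrho_*\cL_m\cong\bigl(S^c\cR/s^{m+1}S^{g-n-1}\cR\bigr)^\vee\,.
\]
On the other hand, $\cK^\vee\cong\cK\otimes(\det\cF)(r)[-r]$ and $\omega_\varrho\cong(\det\bE)^{-1}(-e)$. Since $r=c+e$, Lemma \ref{lem:R}(i) yields
\[
\cL_m^\vee\otimes\omega_\varrho\cong\omega_Y\otimes\cK\otimes S^m\cU^\vee[-r]\,.
\]
Relative Serre duality and the case $t=0$ of the lemma give
\[
R^{e-1}\varrho_*\cL_m\cong\omega_Y^{-1}\otimes S^m\cR[r]\,,
\]
and the first map of \eqref{eq:Lses} induces multiplication by $s$. It follows that $R^{e-1}\varrho_*$ turns \eqref{eq:Lses} into the sequence \eqref{eq:ses}, tensored by $\omega_Y^{-1}[r]$. Finally, the case $m=0$ of the lemma gives $\varrho_*\cK(g-n)\cong(S^{g-n}\bR)^\vee$.

Now apply $R\Gamma(Y,-)[-c-1]$ to the triangles \eqref{eq:termwise} for $\cL_m$ and $\cK(g-n)$, and note that $r+1-e=c+1$. After rotation, we get the two asserted triangles. The compatibility follows from the functoriality of \eqref{eq:termwise}.
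\end{proof}

\subsection{The contribution of the pencils}

\begin{prop}\label{prop:Z}
Let $n\ge p$.
\begin{enumerate}
\item We have
\[
\Ho^q(\bZ_n)\cong\begin{cases}\Hv^{p+q-g-2}(G^1_p,\cS_{g-n-1})&\text{for $n\le g-1$,}\\[2pt]
\Hv^{p+q-g-1}(G^1_p,\cS_{n-g})&\text{for $n\ge g$.}\end{cases}
\]
\item If $n+p\le2g-1$, then
\[
\Ho^q(\sZ_n)\cong\bigoplus_{\ell=|n-g+1|}^{g-p-1}\Hv^{p+q-g-2}(G^1_p,\cS_\ell)\,.
\]
\item If $n\le g-1$ or $n+p\ge2g$, then $\Ho^*(\sZ_n)\to\Ho^*(\bZ_n)$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\IF$ be the bundle of flags $\cV_1\subset\cV\subset\cE_J$ of ranks $1$ and $2$, and let $\tau\colon\IF=\IP(\cV)\to\IG$ be the projection. By \eqref{eq:EJ}, the preimage of $Y$ under the smooth morphism $\IF\to\IP(\cE_J)$ is $\IP$. On $\IP$, we have
\[
\cU\cong\cV\otimes\cV_1^\vee\quad,\quad\reg(1)\cong\cV_1^2\otimes(\det\cV)^{-1}\cong\omega_\tau\,.
\]
Consider the exact sequence
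\[
0\to(\cV/\cV_1)^\vee\otimes\cF_J\to\cV^\vee\otimes\cF_J\to\cV_1^\vee\otimes\cF_J\to0
\]
on $\IF$. The section of the middle term which defines $G^1_p$ maps to a regular section of the last term, with zero scheme $\IP$. On $\IP$, it lifts to the first term, and this lift is the section of $\cF(1)$ which defines $\cK$. So there is a natural surjection $\tau^*\cK_\IG\to\cK$. It is a quasi-isomorphism, because $\tau^*\cK_\IG$ is locally the tensor product of the Koszul resolution of $\reg_\IP$ and a Koszul complex which restricts to $\cK$. By the projection formula,
\[
\sZ_n\cong R\Gamma(\cK_\IG\otimes R\tau_*\cW_n)[-c-1]\quad,\quad\bZ_n\cong R\Gamma(\cK_\IG\otimes R\tau_*\omega_\tau^{g-n})[-c-1]\,,
\]
where
\[
\cW_n:=S^m(\cV\otimes\cV_1^\vee)\otimes\omega_\tau^c\cong S^m\cV\otimes(\det\cV)^{-c}\otimes\cV_1^{2g-n-p}\,.
\]
Furthermore, \eqref{eq:Lses} is induced by the natural sequence
\begin{equation}\label{eq:Wses}
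0\to\cW_{n-1}\to\cW_n\to\omega_\tau^{g-n}\to0\,.
\end{equation}

We have $R\tau_*\cV_1^d\cong S^{-d}\cV^\vee$ for $d\le0$, and $R\tau_*\cV_1^d\cong S^{d-2}\cV\otimes\det\cV[-1]$ for $d\ge1$. This gives (i). For $n+p\le2g-1$, the Clebsch--Gordan formula gives
\[
R\tau_*\cW_n\cong S^{n-p}\cV\otimes S^{2g-2-n-p}\cV\otimes(\det\cV)^{1-c}[-1]\cong\bigoplus_{\ell=|n-g+1|}^{g-p-1}\cS_\ell[-1]\,,
\]
which proves (ii).

If $n\le g-1$, then $\tau_*$ vanishes on all three terms of \eqref{eq:Wses}. If $n+p\ge2g$, then $R^1\tau_*$ vanishes on all three terms. In both cases, the other direct image turns \eqref{eq:Wses} into a short exact sequence of vector bundles on $\IG$. This sequence is associated, via the frame bundle of $\cV$, to a short exact sequence of representations of $\mathrm{GL}_2$. Hence, it splits, which proves (iii).
\end{proof}

\section{The dimension formula}\label{sect:formula}

\subsection{Euler characteristics}
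The Euler characteristics of the two sides of Proposition \ref{prop:triangle} come from two expansions of the same rational function
\[
\alpha(w):=(1+w)\cdot[t^p]\,\frac{(1+t)^{g-1}(1+w+2t)^g}{(1+w+t)^{p+1}}=\sum_{i=0}^pa_{p,i}(1+w)^{g-p-i}\,.
\]
The second expression is obtained by substituting $t=(1+w)z$.

\begin{lemma}\label{lem:euler}
For every curve and $j\ge0$, the coefficient of $w^j$ in the expansion of $\alpha$ at $0$ is $(-1)^{p+j}\chi(\bP_{p+j})$. Furthermore, for $q\ge p$ and $n\ge p$,
\[
\chi(\bB_{g-q})=(-1)^qN(p,q)\quad,\quad\chi(\sP_n)=(-1)^pE(p,n)+\sum_{q=p}^n(-1)^qN(p,q)\,.
\]
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_p$ be the Chern roots of $T_Y$, and consider the rational function
\[
\beta(w):=(1+w)^g\int_Y\prod_{i=1}^pf(x_i)\quad\text{where}\quad f(x):=\frac{x}{(1-\exp(-x))(w+\exp(-x))}\,.
\]
By Hirzebruch--Riemann--Roch, its expansions at $0$ and at $\infty$ are
\[
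\sum_{j\ge0}\chi\bigl(\omega_Y^{-1}\cdot\lambda^j(g-T_Y)\bigr)w^j\quad\text{and}\quad\sum_{k\ge0}\chi\bigl(\lambda^k(g-\Omega_Y)\bigr)w^{c-k}\,.
\]
By Lemma \ref{lem:R}(i), we have $[S^j\bR]=(-1)^j\lambda^j(g-T_Y)$. So the coefficient of $w^j$ is $(-1)^j\chi(\bP_{p+j})$ in the first expansion, and $(-1)^j\chi(\bB_{c-j})$ in the second.

We claim that $\beta=(-1)^p\alpha$. By \cite[(6.3), (14.5)]{Mac}, there are classes $\eta,\sigma_1,\dots,\sigma_g\in\Ho^2(Y,\mathbb Z)$ with $\sigma_i^2=0$ and $\int_Y\eta^{p-|I|}\prod_{i\in I}\sigma_i=1$ for $|I|\le p$, such that the total Chern class of $Y$ is $(1+\eta)^{p-2g+1}\prod_{i=1}^g(1+\eta-\sigma_i)$. Taking the rank into account, we get
\[
\prod_{i=1}^pf(x_i)=f(0)^{g-1}f(\eta)^{p-2g+1}\prod_{i=1}^g\bigl(f(\eta)-\sigma_if'(\eta)\bigr)\,.
\]
To integrate this expression, we may replace every $\sigma_i$ by $\eta$. With $\psi(x):=f(x)/x$, we have $f-xf'=-x^2\psi'$. Since $f(0)=(1+w)^{-1}$, this gives
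\[
\beta(w)=(1+w)\Res_{x=0}\psi^{p-2g+1}(-\psi')^g\,dx\,.
\]
Now substitute $t=\exp(-x)-1$. Then
\[
\psi=\frac{-1}{t(1+w+t)}\quad,\quad-\psi'=\frac{(1+t)(1+w+2t)}{t^2(1+w+t)^2}\quad,\quad dx=\frac{-dt}{1+t}\,,
\]
and the claim follows.

In the expansion of $\alpha$ at $\infty$, only the summands with $i\le g-p$ contribute to the non-negative powers of $w$. So the coefficient of $w^{q-p}$ is $N(p,q)$, which gives $\chi(\bB_{g-q})$. By \eqref{eq:Ptriangle}, we have $\chi(\sP_n)=\sum_{j=0}^m\chi(\bP_{p+j})$. The summands with $i\le g-p$ contribute $\sum_{q=p}^n(-1)^qN(p,q)$ to this. The other summands contribute $(-1)^pE(p,n)$, since $\sum_{j=0}^m(-1)^j[w^j](1+w)^{-d}=\binom{m+d}{m}$ for $d>0$.
\end{proof}

\subsection{Proof of the formula}
In this subsection, we assume that $p\le g-1$ and that $G^1_p$ is empty or of dimension $2p-g-2$. This is the case under either assumption of Theorem \ref{thm:formula}; for (a), recall that $\gon(C)\le(g+3)/2$.

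By Proposition \ref{prop:Z}(i) and \eqref{eq:virvanish}, all the $\bZ_n$ live in degrees at most $p$. By induction on $n$, so do the $\sZ_n$. Hence, Proposition \ref{prop:triangle} gives
\begin{equation}\label{eq:PM}
\Ho^q(\sP_n)\cong\Ho^q(\sM_n)\quad\text{for $q>p$.}
\end{equation}

\begin{lemma}\label{lem:M}
For $p<q\le n$, we have $h^q(\sM_n)=N(p,q)+\varepsilon(p,q,n)$. If $n\ne g-1$, then $\sM_n$ lives in degrees at least $p$.
\end{lemma}

\begin{proof}
Let $q\ge p$. Both $\bP_q$ and $\bZ_q$ live in degrees at most $q$. By Proposition \ref{prop:triangle}, so does $\bB_{g-q}$. For $q\le g-2$, Lemma \ref{lem:lower} gives the opposite bound. Hence, for $p\le q\le g-2$, the complex $\bB_{g-q}$ lives in the single degree $q$, where its dimension is $N(p,q)$ by Lemma \ref{lem:euler}.

\emph{The case $n\le g-2$.} By induction, using the second triangle in \eqref{eq:Btriangles}, the complex $\sM_n$ lives in the degrees $p,\dots,n$, and $h^q(\sM_n)=N(p,q)$ in these degrees.

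\emph{The case $n\ge g$.} Here, $\sM_n=\sB_c$. Consider the triangle $\bB_1\to\sB_1\to\sB_0=R\Gamma(\reg_Y)[-c]$. Since $\bB_1$ lives in degrees at most $g-1$, Lemma \ref{lem:lower} shows that $\sB_1$ lives in the degrees $g-1$ and $g$, and
\[
h^g(\sB_1)=h^p(\reg_Y)=\binom gp=N(p,g)+\binom{g-1}{p-1}\,.
\]
As $\chi(\sB_1)=\chi(\bB_1)+\chi(\bB_0)$, we get $h^{g-1}(\sB_1)=N(p,g-1)+\binom{g-1}{p-1}$. Now use the triangle $\sM_{g-2}\to\sB_c\to\sB_1$, whose connecting maps vanish for degree reasons. Note that $N(p,q)=0$ for $q>g$.

\emph{The case $n=g-1$.} In the triangle $\sM_{g-1}\to\sB_c\to\sB_0$, the second map factors through $\sB_1$. Hence, it is zero on cohomology in degrees at most $g-2$. So, for all $q\le g-2$,
\[
h^q(\sM_{g-1})=h^q(\sB_c)+h^{q-1}(\sB_0)=N(p,q)+\binom g{p+q-g-1}\,.
\]
By the second triangle in \eqref{eq:Btriangles}, the complex $\sM_{g-1}$ lives in degrees at most $g-1$, and its Euler characteristic is $\sum_{q=p}^{g-1}(-1)^qN(p,q)$. Therefore,
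\[
h^{g-1}(\sM_{g-1})-N(p,g-1)=\sum_{i\le p-3}(-1)^{p-3-i}\binom gi=\binom{g-1}{p-3}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}, cases (a) and (b)]
We first show that $\Ho^q(\sP_n)=0$ for $q<p$. For $n\le g-1$, this is Corollary \ref{cor:KAN}. Let $n\ge g$. By Proposition \ref{prop:triangle} and Lemma \ref{lem:M}, it suffices to show that $\sZ_n$ lives in degrees at least $p$. In case (a), or if $n+p=2g-1$, we have $\sZ_n=0$ by Proposition \ref{prop:Z}. Otherwise, $n':=2g-2-n$ satisfies $p\le n'\le g-2$, and Proposition \ref{prop:Z}(ii) gives $\Ho^*(\sZ_n)\cong\Ho^*(\sZ_{n'})$. We already know that $\sP_{n'}$ and $\sM_{n'}$ live in degrees at least $p$. Hence, so does $\sZ_{n'}$.

For $q>p$, formula \eqref{eq:formula} follows from \eqref{eq:PM} and Lemma \ref{lem:M}. We have $\sum_{q=p}^n(-1)^q\varepsilon(p,q,n)=0$; for $n=g-1$, the sum telescopes by Pascal's rule. So, by Lemma \ref{lem:euler}, both sides of \eqref{eq:formula} have the same alternating sum over $p\le q\le n$. This proves the remaining case $q=p$.
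\end{proof}

\subsection{The anticanonical bundle of $C^{(g)}$}
\begin{proof}[Proof of the last assertion of Theorem \ref{thm:formula}]
Let $p=g$, and let $u\colon Y\to J$ be the Abel--Jacobi map. The line bundle $\Lambda:=\det\cF_J\otimes\det\cE_J^{-1}$ is a principal polarisation; see \cite[Ch.\ VII, \S4]{ACGH}. The rank of $\cE_J$ is $r+1$, so \eqref{eq:EJ} gives $\omega_Y^{-1}\cong\cV_1^\vee\otimes u^*\Lambda^{-1}$.

The Koszul resolution of $\cV_1^\vee|_Y$ on $\IP(\cE_J)$ has the terms $\wedge^i\cF_J^\vee\otimes\cV_1^{i-1}$ for $0\le i\le r$. Only $i=0,1$ contribute to the push-forward to $J$. Hence,
\[
Ru_*\cV_1^\vee\cong[\cE_J\to\cF_J]^\vee\cong R\pr_{2*}(\omega_C\otimes\cP^{-1})[1]\,,
\]
and $R\Gamma(\omega_Y^{-1})\cong R\Gamma(C\times J,\omega_C\otimes\cP^{-1}\otimes\Lambda^{-1})[1]$. On every fibre $\{y\}\times J$, the last line bundle is anti-ample, so it has cohomology only in degree $g$. Therefore, $R\Gamma(\omega_Y^{-1})$ lives in the degrees $g-1$ and $g$.

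As $Y$ is birational to $J$, we have $h^g(\omega_Y^{-1})=h^0(\omega_Y^2)=1$. By Lemma \ref{lem:euler},
\[
(-1)^g\chi(\omega_Y^{-1})=\alpha(0)=[t^g]\frac{(1+2t)^g}{(1+t)^2}=\sum_{i=0}^g\binom gi[t^i](1+t)^{i-2}=1-g\,.
\]
Hence, $h^{g-1}(\omega_Y^{-1})=g$.
\end{proof}

\section{Arbitrary curves}\label{sect:arbitrary}

\subsection{Adding a point}\label{subsect:stab}

\begin{prop}\label{prop:stab}
Let $C$ be any curve and $n\ge p$. Assume that $n\le g-2$ or that $n>\max\{g,2g-1-p\}$. Then, for all $q$, the sequence
\[
0\to\Ho^q(\sP_{n-1})\xrightarrow{\,s\,}\Ho^q(\sP_n)\to\Ho^q(\bP_n)\to0
\]
is exact. The map $\Ho^q(\bZ_n)\to\Ho^q(\bP_n)$ is an isomorphism for $q<n$ in the first case, and for all $q$ in the second case.
\end{prop}

\begin{proof}
The cone of $\bZ_n\to\bP_n$ is $\bB_{g-n}$. In the first case, it lives in degrees at least $n$ by Lemma \ref{lem:lower}. In the second case, it is zero. This proves the last assertion.

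By \eqref{eq:Ptriangle}, it remains to show that $\Ho^q(\sP_n)\to\Ho^q(\bP_n)$ is surjective for all $q$. For $q\ge n$, this holds since $\Ho^{q+1}(\sP_{n-1})=0$. For $q<n$, the composition $\Ho^q(\sZ_n)\to\Ho^q(\bZ_n)\to\Ho^q(\bP_n)$ is surjective by Proposition \ref{prop:Z}(iii). It factors through $\Ho^q(\sP_n)$ by Proposition \ref{prop:triangle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Proposition \ref{prop:stab}, the map $s^{n-q}\colon\Ho^q(\sP_q)\to\Ho^q(\sP_n)$ is injective. Its cokernel has a filtration with the factors
\[
\Ho^q(\bP_{n'})\cong\Ho^q(\bZ_{n'})\cong\Hv^{p+q-g-2}(G^1_p,\cS_{g-n'-1})\quad\text{for $q<n'\le n$;}
\]
see Proposition \ref{prop:Z}(i). By Proposition \ref{prop:top}, we have $\Ho^q(\sP_q)\cong\sA^{p,q}$, and $s^{n-q}$ is a non-zero multiple of the map induced by $\Phi_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
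Apply the second case of Proposition \ref{prop:stab} and Proposition \ref{prop:Z}(i) to $n_0+1,\dots,n$.
\end{proof}

\subsection{Detecting the gonality}\label{subsect:gon}
We make no assumption on the dimension or the scheme structure of $G^1_p$.

\begin{lemma}\label{lem:nonvanish}
If $\gon(C)\le p\le g-2$, then $\Ho^p(\bP_{p+1})\ne0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:R}(i), there is an exact sequence
\[
\Ho^p(\bP_{p+1})\to\Ho^p(\omega_Y^{-1}\otimes T_Y)\to\Ho^p(\omega_Y^{-1})\otimes\Ho^1(\reg_C)\,.
\]
The Serre dual of the second map factors through the multiplication map
\begin{equation}\label{eq:mult}
\Ho^0(\omega_Y^2)\otimes\Ho^0(\Omega_Y)\to\Ho^0(\omega_Y^2\otimes\Omega_Y)\,.
\end{equation}
So it suffices to show that \eqref{eq:mult} is not surjective.

Choose a morphism $f\colon C\to\IP^1$ of degree $\gon(C)$ and an effective divisor $B$ of degree $p-\gon(C)$. Define $j\colon\IP^1\to Y$ by $j(z)=f^*z+B$. Since $\Ho^0(\Omega_{\IP^1})=0$, the pull-back
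\[
j^*\colon\Ho^0(\omega_Y^2\otimes\Omega_Y)\to\Ho^0(j^*\omega_Y^2\otimes\Omega_{\IP^1})
\]
vanishes on the image of \eqref{eq:mult}. We will construct a section on which it does not vanish.

Let $y\in C\setminus B$ be a point such that $f(y)$ is not a branch point, and let $\eta\in\Ho^0(\omega_C(2y))$ have a double pole at $y$. By \eqref{eq:forms}, the form $\sum_i\pr_i^*\eta$ descends to a section $\widetilde\eta$ of $\Omega_Y(2X_y)$. Its pull-back along $j$ is the rational form $\tr_f\eta$. This form has a pole at $f(y)$, so it is not zero.

Set $D:=(g-1-p)y$. By Lemma \ref{lem:R}(ii), we have $\omega_Y^2\cong u_D^*\reg(2\Theta)\otimes\reg(2X_D)$, and $2X_D\ge2X_y$. The map $u_D\circ j$ is constant, and $|2\Theta|$ is base point free. Hence, there is a section $\vartheta$ of $\reg(2\Theta)$ whose pull-back does not vanish on $j(\IP^1)$. As $j(\IP^1)\not\subset X_y$, the section $u_D^*\vartheta\otimes\widetilde\eta$ of $\omega_Y^2\otimes\Omega_Y$ has non-zero pull-back.
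\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gon}]
By \eqref{eq:HKR}, we may replace $\HH^*(C^{(n)})$ by $\HT(C^{(n)})$. By Corollary \ref{cor:KAN}, only the bidegrees with $p\le q\le n$ occur. By Theorem \ref{thm:structure}, the image of $\Phi_n$ is $\sA/\bigoplus_{q>n}\sA^{\bullet,q}$, and $\Phi_n$ is surjective in bidegree $(p,q)$ if $p<\gon(C)$ or $q=n$.

In particular, $\Phi_n$ is surjective in all total degrees less than $2\gon(C)$, which include $1$ and $2$. So its image is the subalgebra generated in these two degrees. If $n\le\gon(C)$, every bidegree satisfies $p<\gon(C)$ or $q=n$, which proves (i).

Now let $p=\gon(C)<n$. By the proof of Theorem \ref{thm:structure}, the group $\Ho^p(\bP_{p+1})$ is a subquotient of the cokernel of $\Phi_n$ in bidegree $(p,p)$. It is non-zero by Lemma \ref{lem:nonvanish}, which proves (ii).
\end{proof}

\section{Further remarks}\label{sect:further}

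\subsection{An example}
For a general curve of genus $6$, Theorem \ref{thm:formula} gives the following values of $h^q(\wedge^pT_{C^{(5)}})$:
\[
\begin{array}{c|cccccc}
&q=0&1&2&3&4&5\\\hline
p=0&1&6&15&20&15&6\\
1&0&15&65&110&90&35\\
2&0&0&85&235&225&85\\
3&0&0&0&220&301&111\\
4&0&0&0&0&250&85\\
5&0&0&0&0&0&63
\end{array}
\]
All three terms of \eqref{eq:formula} contribute to the entry $250=225+20+5$. As a check, the sum of the entries with signs $(-1)^{p+q}$ must be the top Chern number of $\Omega_{C^{(5)}}$. Indeed, both are equal to $\binom{10}5=252$.

\subsection{Finitely many pencils}
Assume that $G^1_p$ consists of $\nu$ reduced points. At each of them, the cohomology sheaves of $\cK_\IG$ form an exterior algebra on $g+2-2p$ generators of degree $-1$. Hence, for $p\le q\le n\le g-2$, Theorem \ref{thm:structure} gives
\[
h^q\bigl(\wedge^pT_{C^{(n)}}\bigr)-\dim\sA^{p,q}=\nu\binom{g+2-2p}{q-p}(n-q)(2g-2-n-q)\,.
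\]
So, for $p<n\le g-2$, the graded algebra $\HH^*(C^{(n)})$ determines the number of minimal pencils as well as their degree. This applies, for example, to hyperelliptic curves, with $p=2$ and $\nu=1$.

\subsection{Low degrees for large $n$}
Let $C$ be general. Then the groups $\Hv^i(G^1_p,\cS_\ell)$ are ordinary cohomology groups, so they vanish unless $0\le i\le2p-g-2$. Thus, the additional summands in Theorem \ref{thm:large} can only be non-zero for $g+1-p\le q\le p-1$. For all other pairs $(p,q)$, Theorems \ref{thm:formula} and \ref{thm:large} give $h^q(\wedge^pT_{C^{(n)}})$ for every $n$. In particular, they give $\dim\HH^i(C^{(n)})$ for all $n$ and all $i\le g$.

\begin{thebibliography}{ACGH85}

\bibitem[ACGH85]{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, and J.~Harris. \emph{Geometry of Algebraic Curves, Vol.\ I}. Grundlehren Math.\ Wiss.\ 267, Springer, 1985.

\bibitem[BFK23]{BFK} P.~Belmans, L.~Fu, and A.~Krug. Hochschild cohomology of Hilbert schemes of points on surfaces. arXiv:2309.06244.

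\bibitem[BGS22]{BGS1} I.~Biswas, C.~Gangopadhyay, and R.~Sebastian. Infinitesimal deformations of some Quot schemes. arXiv:2203.13150.

\bibitem[BGS24]{BGS2} I.~Biswas, C.~Gangopadhyay, and R.~Sebastian. Infinitesimal deformations of some quot schemes, II. arXiv:2409.06434.

\bibitem[CVdB10]{CVdB} D.~Calaque and M.~Van den Bergh. Hochschild cohomology and Atiyah classes. \emph{Adv.\ Math.} 224 (2010).

\bibitem[dCM02]{dCM} M.~A.~de Cataldo and L.~Migliorini. The Hard Lefschetz Theorem and the topology of semismall maps. \emph{Ann.\ Sci.\ \'Ecole Norm.\ Sup.} 35 (2002).

\bibitem[EL15]{EL} L.~Ein and R.~Lazarsfeld. The gonality conjecture on syzygies of algebraic curves of large degree. \emph{Publ.\ Math.\ IH\'ES} 122 (2015).

\bibitem[ENP20]{ENP} L.~Ein, W.~Niu, and J.~Park. Singularities and syzygies of secant varieties of nonsingular projective curves. \emph{Invent.\ Math.} 222 (2020).

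\bibitem[EV89]{EV} H.~Esnault and E.~Viehweg. Vanishing and non vanishing theorems. \emph{Ast\'erisque} 179--180 (1989).

\bibitem[Fan94]{Fan} B.~Fantechi. Deformations of symmetric products of curves. \emph{Contemp.\ Math.} 162 (1994), 135--141.

\bibitem[FS93]{FS} B.~Feigin and A.~Stoyanovsky. Quasi-particles models for the representations of Lie algebras and geometry of flag manifold. arXiv:hep-th/9308079.

\bibitem[Kem81]{Kempf} G.~Kempf. Deformations of symmetric products. In \emph{Riemann Surfaces and Related Topics}, Ann.\ of Math.\ Stud.\ 97, 319--341. Princeton Univ.\ Press, 1981.

\bibitem[Kru21]{Krug} A.~Krug. Extension groups of tautological bundles on symmetric products of curves. arXiv:2105.13740.

\bibitem[Laz93]{Laz} R.~Lazarsfeld. Cohomology on symmetric products, syzygies of canonical curves, and a theorem of Kempf. In \emph{Einstein Metrics and Yang--Mills Connections}, Lecture Notes in Pure and Appl.\ Math.\ 145. Dekker, 1993.

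\bibitem[Lin21]{Lin} X.~Lin. On nonexistence of semi-orthogonal decompositions in algebraic geometry. arXiv:2107.09564.

\bibitem[Mac62]{Mac} I.~G.~Macdonald. Symmetric products of an algebraic curve. \emph{Topology} 1 (1962), 319--343.

\bibitem[Sol63]{Sol} L.~Solomon. Invariants of finite reflection groups. \emph{Nagoya Math.\ J.} 22 (1963).

\bibitem[Tod21]{Toda} Y.~Toda. Semiorthogonal decompositions of stable pair moduli spaces via d-critical flips. \emph{J.\ Eur.\ Math.\ Soc.} 23 (2021).

\bibitem[Wey03]{Wey} J.~Weyman. \emph{Cohomology of Vector Bundles and Syzygies}. Cambridge Tracts in Math.\ 149, Cambridge Univ.\ Press, 2003.

\end{thebibliography}

\end{document}
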